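\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}_c}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\dens}{\bar\delta}
\newcommand{\one}{\mathbf 1}

\title[The polychromatic number of the plane]{The polychromatic number of the plane is at least five and is attained by measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
Erd\H{o}s asked for the least number $\chi_p$ of sets that can cover the plane if each of them has to miss some distance. The bounds $4\le\chi_p\le6$ of Raiskii and Stechkin date from 1970. We prove that every finite cover of this kind can be replaced by a Lebesgue measurable one missing the same distances, which may be arbitrary positive reals, and that the possible tuples of missed distances form a closed set. We show that four sets never suffice, and that five sets can suffice only if the ratio of the largest missed distance to the smallest lies in a fixed compact subinterval of $(1,\infty)$. We also prove that Soifer's continuum of six-colourings is a compact subset of $(0,\infty)$. The main new ingredient is an extension of OpenAI's Haar rigidity theorem from the algebraic numbers to fields containing transcendental distances. We do not decide whether $\chi_p$ is $5$ or $6$.
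\end{abstract}

\maketitle

\section{Introduction}

A set $A\subset\R^2$ \emph{misses} a distance $d>0$ if no two of its points are at distance $d$, and \emph{realizes} $d$ otherwise. A \emph{colouring of type} $(d_1,\dots,d_k)$ is a partition of the plane into sets $A_1,\dots,A_k$, possibly empty, such that $A_i$ misses $d_i$. Put
\[
  \T_k=\{(d_1,\dots,d_k)\in(0,\infty)^k:\text{ there is a colouring of this type}\}.
\]
In 1958 Erd\H{o}s asked for the least $k$ with $\T_k\ne\emptyset$, now called the \emph{polychromatic number} $\chi_p$ of the plane; see~\cite[Chapter~4]{Soifer}. Raiskii~\cite{Raiskii} proved $\chi_p\ge4$ and published Stechkin's example showing $\chi_p\le6$. Woodall~\cite{Woodall} obtained the same bounds. Soifer~\cite[Chapter~6]{Soifer} asked for the set
\[
  X_6=\{d>0:(1,1,1,1,1,d)\in\T_6\},
\]
his \emph{continuum of six-colourings}. It contains $[\sqrt2-1,1/\sqrt5\,]$ by work of Hoffman and Soifer (see~\cite{Soifer}), and $[0.354,0.657]$ by work of Mundinger, Pokutta, Spiegel and Zimmer~\cite{MPSZ}.

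The case $d_1=\dots=d_k$ is the Hadwiger--Nelson problem, where much has changed recently. D\'ucz and Varga~\cite{DV} found a finite unit-distance graph of independence ratio less than $1/4$. OpenAI~\cite{OAI} proved $(1,1,1,1,1)\notin\T_5$ by passing from arbitrary colourings to measurable ones, and Li and Su~\cite{LS} carried out that passage for independence ratios. These two transfers take place in the field of algebraic numbers. Davies~\cite{Davies} proved a transfer in dimensions at least four for distances with rational squares, and remarked that some algebraic restriction might be necessary. In the problem of Erd\H{o}s the missed distances are not ours to choose, so a transfer without any such restriction is needed.

\begin{theorem}\label{thm:main}
Let $d_1,\dots,d_k$ be positive reals. If the plane has a colouring of type $(d_1,\dots,d_k)$, then it has one whose classes are Lebesgue measurable. Moreover $\T_k$ is closed in $(0,\infty)^k$.
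\end{theorem}

\begin{theorem}\label{thm:few}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\T_4=\emptyset$. That is, whenever four sets cover the plane, one of them realizes every distance.
\item There are constants $1<c_1<c_2$ such that $c_1\le\max_id_i/\min_id_i\le c_2$ for every $(d_1,\dots,d_5)\in\T_5$.
\item $X_6$ is a compact subset of $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:poly}
$5\le\chi_p\le6$, and $\chi_p$ does not change if the sets are required to be measurable.
\end{corollary}

Part~(i) of Theorem~\ref{thm:few} is short (Section~\ref{sec:four}). It combines the graph of~\cite{DV} with a counting argument of Larman and Rogers~\cite{LR}. We have not seen this consequence recorded, but we claim no new idea in it. The substance of the paper is Theorem~\ref{thm:main} (Sections~\ref{sec:rigidity} and~\ref{sec:transfer}), from which parts~(ii) and~(iii) are derived in Section~\ref{sec:five}. Its proof follows the scheme of~\cite[Section~4]{OAI} and~\cite[Section~5]{LS}. The new step is Lemma~\ref{lem:subspace}, a zero--one law for rotation-invariant random subspaces, which lets us use the rigidity theorem of~\cite{OAI} at several algebraically unrelated scales at once.

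\subsection*{What remains open}
The problem of Erd\H{o}s is not completely solved here. By Theorems~\ref{thm:main} and~\ref{thm:few}, what is left of it is to decide whether a measurable five-colouring exists with distances in a range that is compact up to scaling. We give no numerical values for $c_1$ and $c_2$.

\section{Weak colourings}\label{sec:weak}

We identify $\R^2$ with $\C$ and write $|A|$ for the Lebesgue measure of a measurable set $A$. Let $\sigma$ be the uniform probability measure on the unit circle $S^1$. With $\widehat g(\xi)=\int g(x)e^{-i\xi\cdot x}\,dx$, Plancherel's theorem gives, for real $g\in L^2(\R^2)$ and $d>0$,
\begin{equation}\label{eq:plancherel}
  I_d(g):=\int_{\R^2}\int_{S^1}g(x)g(x+du)\,d\sigma(u)\,dx
  =\frac1{4\pi^2}\int_{\R^2}|\widehat g(\xi)|^2J_0(d|\xi|)\,d\xi .
\end{equation}
The Bessel function satisfies $|J_0(t)|\le\min(1,t^{-1/2})$.

A measurable function $h:\R^2\to[0,1]$ \emph{weakly misses} $d$ if $h(x)h(x+du)=0$ for $dx\otimes\sigma$-almost every $(x,u)$. This property is unaffected by changing $h$ on a null set, so we may always take $h$ to be Borel. A \emph{weak colouring of type} $(d_1,\dots,d_k)$ is a tuple $h_1,\dots,h_k$ such that $h_i$ weakly misses $d_i$ and $\sum_ih_i>0$ almost everywhere.

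The next lemma rests on Falconer's use of density points~\cite{Falconer}. For a single distance see~\cite{OAI,KKV}.

\begin{lemma}\label{lem:weak}
If there is a weak colouring of some type, then there is a colouring of that type with Lebesgue measurable classes.
\end{lemma}

\begin{proof}
Let $B_i$ be the set of $x$ for which $i$ is the least index with $h_i(x)>0$, and let $A_i$ be the set of density points of $B_i$. The sets $A_i$ are disjoint, and their union has null complement by the Lebesgue density theorem.

We check that $A_i$ misses $d_i$. Suppose that it contains $x$ and $y=x+d_iu$ with $u\in S^1$. Choose $x'$ uniformly in the disc $B(x,r)$, and independently choose $u'$ uniformly in the arc $\{u'\in S^1:|u'-u|<r/d_i\}$. Conditionally on $u'$, the point $x'+d_iu'$ is uniform in a disc of radius $r$ contained in $B(y,2r)$. As $r\to0$, the probability that $x'$ and $x'+d_iu'$ both lie in $B_i$ therefore tends to $1$. But this probability is $0$, because $h_i$ weakly misses $d_i$.

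It remains to colour the leftover null set. Let $X\subset\R^2$ be finite and let $t$ be uniform in $B(0,r)$. For small $r$ the following holds with positive probability: $x+t\in\bigcup_iA_i$ for all $x\in X$, and $x+t\in A_i$ whenever $x\in X\cap A_i$. Fix such a $t$ and give each $x\in X$ the colour $i$ for which $x+t\in A_i$. This colours $X$ so that colour $i$ misses $d_i$ and contains $X\cap A_i$. By compactness of $\{1,\dots,k\}^{\R^2}$, the whole plane has a colouring with these two properties. Its $i$th class differs from $A_i$ by a null set.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $h_n$ weakly misses $t_n$, that $t_n\to d\in(0,\infty)$, and that $h_n\to h$ in the weak-$*$ topology of $L^\infty(\R^2)$. Then $h$ weakly misses $d$.
\end{lemma}

\begin{proof}
Fix $R$ and put $g_n=h_n\one_{B(0,R)}$ and $g=h\one_{B(0,R)}$. Then $I_{t_n}(g_n)=0$, and $\widehat g_n\to\widehat g$ pointwise and boundedly. For each $M$, the part of the integral~\eqref{eq:plancherel} over $|\xi|\le M$ therefore converges to the corresponding part of $I_d(g)$. The part over $|\xi|>M$ is at most $\pi R^2(t_nM)^{-1/2}$ in absolute value, and likewise for $g$. Letting $n\to\infty$ and then $M\to\infty$ gives $I_d(g)=0$. Since $g\ge0$ and $R$ is arbitrary, the lemma follows.
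\end{proof}

\section{The bound $\chi_p\ge5$}\label{sec:four}

\begin{theorem}[D\'ucz--Varga~\cite{DV}]\label{thm:DV}
There are a finite nonempty set $P\subset\R^2$ and a number $\alpha<1/4$ such that every subset of $P$ that misses the distance $1$ has at most $\alpha\cdot\#P$ elements.
\end{theorem}

We fix $P$ and $\alpha$ for the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:few}(i)]
Suppose that $A_i$ misses $d_i$ for $1\le i\le4$. Choose $p_1,\dots,p_4\in P$ independently and uniformly, and put $X=d_1p_1+\dots+d_4p_4$. If the $p_j$ with $j\ne i$ are fixed, the values of $p_i$ for which $X\in A_i$ form a subset of $P$ that misses $1$. Hence $\P(X\in A_i)\le\alpha$. So $X$ lies outside $A_1\cup\dots\cup A_4$ with probability at least $1-4\alpha>0$.
\end{proof}

\section{Haar rigidity with transcendental distances}\label{sec:rigidity}

\subsection{Setting}
Fix positive reals $d_1,\dots,d_k$. Let $F$ be the countable field of real numbers that are algebraic over $\Q(d_1,\dots,d_k)$, and put
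\[
  E=F+iF,\qquad K=E\cap S^1,\qquad E_0=\overline\Q\subset E,\qquad K_0=E_0\cap S^1 .
\]
If $a\in\Q$, $z\in E$ and $0<|z|\le2a$, then
\begin{equation}\label{eq:sum}
  z=a(u_++u_-),\qquad\text{where }\ u_\pm=\frac z{|z|}\bigl(t\pm i\sqrt{1-t^2}\bigr)\in K,\quad t=\frac{|z|}{2a}.
\end{equation}
In particular $K$ spans $E$ over $\Q$.

Let $D$ be the compact dual of the discrete additive group $E$. The group $K$ acts on $D$ by $(u\chi)(z)=\chi(uz)$. The characters $z\mapsto e^{i\xi\cdot z}$, $\xi\in\R^2$, are exactly those that are continuous in the Euclidean topology. They form a $\sigma$-compact subgroup $C\subset D$. Define $C_0\subset D_0$ in the same way from $E_0$. For a finite Borel measure $\nu$ on $D$ write $\widehat\nu(z)=\int\chi(z)\,d\nu(\chi)$. This function determines $\nu$, and
\begin{equation}\label{eq:bochner}
  \nu(D\setminus C)=0\quad\Longleftrightarrow\quad\widehat\nu(z)\to\widehat\nu(0)\ \text{ as }|z|\to0,\ z\in E.
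\end{equation}
The forward implication is dominated convergence. For the converse, a positive definite function that is continuous at $0$ is uniformly continuous, so $\widehat\nu$ extends to a continuous positive definite function on $\R^2$. Bochner's theorem then gives a measure on $C$ with the same Fourier transform as $\nu$.

\begin{theorem}[{\cite[Theorem~2.3]{OAI}}]\label{thm:OAI}
A $K_0$-invariant probability measure $\nu$ on $D_0$ with $\nu(C_0)=0$ is the Haar measure. In particular $\int\chi(1)\,d\nu(\chi)=0$.
\end{theorem}

We shall deduce the same statement for $E$.

\begin{theorem}\label{thm:rigidity}
If $\nu$ is a finite $K$-invariant measure on $D$, then $\int_{D\setminus C}\chi(z)\,d\nu(\chi)=0$ for every $z\in E\setminus\{0\}$.
\end{theorem}

\subsection{Products of pencils}
Let $\Pol_m$ be the space of polynomials in $X$ over $E_0$ of degree at most $m$. For subspaces $U,U'\subset E_0[X]$ let $UU'$ be the span of all products of an element of $U$ and an element of $U'$.

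\begin{lemma}\label{lem:pencils}
Let $n\ge3$, and let $\gamma_1,\dots,\gamma_n\in(0,1)$ be rational with $\gamma_1\ne\gamma_2$. Put $Y_1=Y_2=X$ and $Y_j=iX$ for $j\ge3$, and let $U_j$ be the span of $Y_j^2-1$ and $Y_j-\gamma_j$. Then $U_1U_2\cdots U_n=\Pol_{2n}$.
\end{lemma}

\begin{proof}
First,
\begin{equation}\label{eq:step}
  U_j\Pol_m=\Pol_{m+2}\qquad(m\ge1).
\end{equation}
Indeed, $Y_j^2-1$ is not divisible by $Y_j-\gamma_j$, so together with $(Y_j-\gamma_j)\Pol_1$ it spans $\Pol_2$. Division with remainder by $Y_j^2-1$ now gives~\eqref{eq:step}.

Since $\gamma_1\ne\gamma_2$, the polynomials $X^2-1$, $X-\gamma_1$ and $X-\gamma_2$ span $\Pol_2$. Hence $U_1U_2$ contains $(X^2-1)\Pol_2$. It also contains $G=(X-\gamma_1)(X-\gamma_2)$, which vanishes at neither of the points $\pm1$. By~\eqref{eq:step}, the space $U_1U_2U_3$ contains $(X^2-1)\Pol_4$, the kernel of evaluation at $\pm1$ on $\Pol_6$. It also contains $G\cdot(X^2+1)$ and $G\cdot(iX-\gamma_3)$, whose vectors of values at $\pm1$ are linearly independent. So $U_1U_2U_3=\Pol_6$, and~\eqref{eq:step} takes care of the remaining factors.
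\end{proof}

\subsection{Invariant random subspaces}
We use the box theorem of Erd\H{o}s~\cite{Erdos}: for every $n$ and every $\theta>0$ there is an $M$ such that, if $\#S_1=\dots=\#S_n=M$, then every subset of $S_1\times\dots\times S_n$ with at least $\theta M^n$ elements contains a product of $n$ two-element sets.

\begin{lemma}\label{lem:subspace}
Let $W$ be a random $E_0$-linear subspace of $E$, regarded as a random element of $\{0,1\}^E$. If $uW$ has the same law as $W$ for every $u\in K$, then almost surely $W=\{0\}$ or $W=E$.
\end{lemma}

\begin{proof}
It suffices to prove that $\P(z\in W,\ zu\notin W)=0$ for all $z\in E\setminus\{0\}$ and $u\in K$. For then, by countability, $W$ is almost surely closed under multiplication by $K$, hence by~\eqref{eq:sum} under multiplication by the field $E$. Replacing $W$ by $z^{-1}W$, we may assume $z=1$.

Suppose that the event $\{1\in W,\ u\notin W\}$ has positive probability. By the Poincar\'e recurrence theorem for the map $W\mapsto u^{-1}W$, there is an integer $\ell\ge1$ with
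\[
  \theta:=\P(1\in W,\ u^\ell\in W,\ u\notin W)>0 .
\]
Call $w\in K$ \emph{good} if $w\in W$, $wu^\ell\in W$ and $wu\notin W$. By invariance each $w\in K$ is good with probability $\theta$.

\emph{A box of good elements.} Put $n=\max(3,\ell)$ and take $M$ from the box theorem. Choose $M$-element sets of rationals $S_1\subset(0,\frac14)$ and $S_2,\dots,S_n\subset(\frac12,1)$. With $Y_j$ as in Lemma~\ref{lem:pencils}, put $v_j=Y_j(u)\in K$ and
\[
  w(s_1,\dots,s_n)=\prod_{j=1}^n\frac{v_j-s_j}{1-s_jv_j}\qquad(s_j\in S_j).
\]
Each factor has modulus $1$, so these numbers lie in $K$. The expected number of tuples for which $w(s_1,\dots,s_n)$ is good is $\theta M^n$. Fix an outcome $W$ with at least this many. There are then distinct $s_j,t_j\in S_j$ such that all $2^n$ tuples in $\prod_j\{s_j,t_j\}$ give good elements.

\emph{Their span.} Put $w=w(s_1,\dots,s_n)$ and $\gamma_j=(s_j+t_j)/(1+s_jt_j)$. Then $0<\gamma_j<1$ and $\gamma_1<\frac12<\gamma_2$. Consider the polynomials
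\begin{align*}
  Q_j&=(Y_j-s_j)(1-t_jY_j)=-t_j(Y_j^2-1)+(1+s_jt_j)(Y_j-\gamma_j),\\
  Q_j'&=(Y_j-t_j)(1-s_jY_j)=-s_j(Y_j^2-1)+(1+s_jt_j)(Y_j-\gamma_j).
\end{align*}
They span $U_j$, because $s_j\ne t_j$. Put $Q=Q_1\cdots Q_n$, and note that $Q(u)\ne0$. Replacing $s_j$ by $t_j$ multiplies $w$ by $Q_j'(u)/Q_j(u)$. So our $2^n$ good elements are the numbers $wR(u)/Q(u)$, where $R=R_1\cdots R_n$ with $R_j\in\{Q_j,Q_j'\}$. By Lemma~\ref{lem:pencils} these polynomials $R$ span $\Pol_{2n}$. Since $W$ is a subspace,
\[
  \frac{wR(u)}{Q(u)}\in W\qquad\text{for every }R\in\Pol_{2n}+X^\ell\Pol_{2n}.
\]
As $1\le\ell\le n$, the last space contains $\Pol_{2n+1}$. Taking $R=XQ$ gives $wu\in W$, although $w$ is good. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}
We may assume that $\nu$ is a probability measure. For $z\in E$ define a continuous $K_0$-equivariant homomorphism $r_z:D\to D_0$ by $(r_z\chi)(a)=\chi(az)$. Put
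\[
  W(\chi)=\{z\in E:r_z\chi\in C_0\}.
\]
A product of continuous characters is continuous, and so is the composition of one with multiplication by an element of $E_0$. Hence $W(\chi)$ is an $E_0$-subspace of $E$. It is a Borel function of $\chi$, and $W(u\chi)=u^{-1}W(\chi)$ for $u\in K$. By Lemma~\ref{lem:subspace} we have $\nu=\nu_0+\nu_1$, where $\nu_0$ and $\nu_1$ are the restrictions of $\nu$ to the $K$-invariant sets $\{W=\{0\}\}$ and $\{W=E\}$.

Let $z\ne0$. The image of $\nu_0$ under $r_z$ is $K_0$-invariant and gives no mass to $C_0$. So $\widehat\nu_0(z)=0$ by Theorem~\ref{thm:OAI}. Also $\nu_0(C)=0$, because $W(\chi)=E$ for $\chi\in C$.

It remains to show that $\nu_1$ is carried by $C$. If $a$ is rational and $0<|z|\le2a$, then by~\eqref{eq:sum} and invariance
\[
  \int|\chi(z)-1|\,d\nu_1\le\int\bigl(|\chi(au_+)-1|+|\chi(au_-)-1|\bigr)\,d\nu_1=2\int|\chi(a)-1|\,d\nu_1 .
\]
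For $\nu_1$-almost every $\chi$ we have $1\in W(\chi)$, so $\chi(a)\to1$ as $a\to0$ in $\Q$. The right-hand side therefore tends to $0$, and~\eqref{eq:bochner} applies. \qed

\section{The transfer to measurable sets}\label{sec:transfer}

\subsection{An invariant random colouring}
Let $(d_1,\dots,d_k)\in\T_k$, and keep the notation of Section~\ref{sec:rigidity}. Let $\Omega$ be the set of maps $\omega:E\to\{1,\dots,k\}$ for which $\omega^{-1}(i)$ misses $d_i$ for every $i$. This is a nonempty compact metrizable space. The countable group of maps $z\mapsto uz+b$, with $u\in K$ and $b\in E$, acts on it by homeomorphisms. The group is solvable, hence amenable, so it preserves a Borel probability measure $\mu$ on $\Omega$.

Define unitary operators on $L^2(\mu)$ by $(T_zf)(\omega)=f(\omega(\cdot+z))$ for $z\in E$, and put $f_i=\one[\omega(0)=i]$. The spectral measure $\nu_i$ of $f_i$ is the measure on $D$ with
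\[
  \widehat\nu_i(z)=\langle T_zf_i,f_i\rangle=\mu\bigl(\omega(0)=\omega(z)=i\bigr).
\]
This function is $K$-invariant, and hence so is $\nu_i$. It vanishes on $d_iK$.

\subsection{The continuous part}
Let $\Pi$ be the spectral projection of the representation $T$ corresponding to $C$. By~\eqref{eq:bochner}, its range is
\[
  \Hc=\{f\in L^2(\mu):\|T_zf-f\|_2\to0\text{ as }|z|\to0\}.
\]
This closed subspace contains the constants and is stable under complex conjugation and under $f\mapsto|f|$. It is therefore the $L^2$ space of a sub-$\sigma$-algebra, and $\Pi$ is a conditional expectation. So the functions $p_i=\Pi f_i$ are nonnegative and have sum $1$. By Theorem~\ref{thm:rigidity},
\[
  \langle T_zp_i,p_i\rangle=\int_C\chi(z)\,d\nu_i(\chi)=\widehat\nu_i(z)=0\qquad(z\in d_iK).
\]
On $\Hc$ the representation $T$ extends by continuity to a strongly continuous unitary representation of $\R^2$. The extended operators still preserve nonnegativity and fix the constants. Since $K$ is dense in $S^1$,
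\begin{equation}\label{eq:zero}
  \int_\Omega(T_xp_i)(T_{x+d_iu}p_i)\,d\mu=0\qquad(x\in\R^2,\ u\in S^1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
The map $x\mapsto T_xp_i$ is bounded and continuous. On each unit square $S$ it therefore defines an element of $L^2(S;L^2(\mu))=L^2(S\times\Omega)$. This gives jointly measurable functions $H_i:\R^2\times\Omega\to[0,1]$ with $H_i(x,\cdot)=T_xp_i$ for almost every $x$. Then $\sum_iH_i=1$ almost everywhere. By~\eqref{eq:zero} and Tonelli's theorem, $H_i(x,\omega)H_i(x+d_iu,\omega)=0$ for almost every $(x,u,\omega)$. So for almost every $\omega$ the functions $H_i(\cdot,\omega)$ form a weak colouring of type $(d_1,\dots,d_k)$. Lemma~\ref{lem:weak} gives the first assertion.

For the second, take a sequence in $\T_k$ converging to a point of $(0,\infty)^k$, and choose a measurable colouring of each type in the sequence. Along a subsequence, the indicators of the $i$th classes converge weak-$*$ to a function $h_i$ for every $i$, and $\sum_ih_i=1$. By Lemma~\ref{lem:limit} the $h_i$ form a weak colouring of the limiting type. By Lemma~\ref{lem:weak} that type lies in $\T_k$. \qed

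\begin{remark}
Davies~\cite{Davies} conjectures that the plane can be properly six-coloured. By Theorem~\ref{thm:main}, it would be enough to construct six-colourings whose types tend to $(1,\dots,1)$.
\end{remark}

\section{Five and six colours}\label{sec:five}

\subsection{Separated scales}
For a measurable set $A$ write
\[
  a_s(x)=\frac{|A\cap B(x,s)|}{\pi s^2},\qquad\dens(A)=\limsup_{R\to\infty}\frac{|A\cap B(0,R)|}{\pi R^2}.
\]
Let $N=\#P$, let $m$ be the number of unordered pairs at distance $1$ in $P$, and let $\rho=\max_{p\in P}|p|$. Part~(ii) of the next lemma is a form of the zooming-out argument of Bukh~\cite{Bukh}; compare also Bourgain~\cite{Bourgain}.

\begin{lemma}\label{lem:scales}
Let $A$ be a measurable set that misses $d$, and let $s,\eta>0$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_s(x)\le\alpha(1+\rho d/s)^2$ for every $x$;
\item $\dens(\{a_s\ge\eta\})\le\alpha+\dfrac m{N\eta^2}\Bigl(\dfrac sd\Bigr)^{1/2}$.
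\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every $y$ we have $\sum_{p\in P}\one_A(y+dp)\le\alpha N$. Integrate over $y\in B(x,s+\rho d)$. Each of the $N$ terms on the left contributes at least $|A\cap B(x,s)|$.

(ii) Put $Z=\{a_s\ge\eta\}$, $g=\one_{A\cap B(0,R)}$ and $\phi=(\pi s^2)^{-1}\one_{B(0,s)}$. Then $\widehat\phi$ is real and $0\le1-\widehat\phi(\xi)^2\le\min(1,s^2|\xi|^2)$. Hence
\[
  \bigl(1-\widehat\phi(\xi)^2\bigr)\,|J_0(d|\xi|)|\le(s/d)^{1/2}\qquad(\xi\in\R^2).
\]
Since $I_d(g)=0$, formula~\eqref{eq:plancherel} gives $I_d(g*\phi)\le(s/d)^{1/2}\pi R^2$. On $Z_R=Z\cap B(0,R-s)$ we have $g*\phi=a_s\ge\eta$, so
\[
  I_d(\one_{Z_R})\le\eta^{-2}(s/d)^{1/2}\pi R^2 .
\]
A subset of $P$ containing $e$ pairs at distance $1$ has at most $\alpha N+e$ elements, as one sees by deleting a point from each pair. Apply this to $\{p\in P:y+dup\in Z_R\}$, and integrate over $y\in B(0,R+\rho d)$ and $u\in S^1$. The result is
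\[
  N|Z_R|\le\alpha N\pi(R+\rho d)^2+m\,I_d(\one_{Z_R}).
\]
Divide by $N\pi R^2$ and let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}(ii)}
We use the main theorem of~\cite{OAI}, which states that $(1,1,1,1,1)\notin\T_5$. The set $\T_5$ is closed and invariant under scaling. Hence the ratios $\max_id_i/\min_id_i$ of its elements are bounded below by some $c_1>1$.

For the upper bound put $\eta=(1-4\alpha)/8$, so that $4\alpha<1-4\eta$. Choose $\lambda>0$ with $4\alpha(1+\rho/\lambda)^2\le1-4\eta$. Let $(d_1,\dots,d_5)\in\T_5$ with $d_1\le\dots\le d_5$. By Theorem~\ref{thm:main} there is a measurable colouring of this type. Write $a^{(i)}_s$ for the local densities of its classes, so that $\sum_ia_s^{(i)}=1$.

Fix $1\le j\le4$ and take $s=\lambda d_j$. By Lemma~\ref{lem:scales}(i), we have $\sum_{i\le j}a_s^{(i)}\le1-4\eta$ everywhere. There are at most four indices $i>j$, so the sets $\{a_s^{(i)}\ge\eta\}$ with $i>j$ cover the plane, and one of them has upper density at least $1/4$. By Lemma~\ref{lem:scales}(ii),
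\[
  \frac14\le\alpha+\frac m{N\eta^2}\Bigl(\frac{\lambda d_j}{d_{j+1}}\Bigr)^{1/2}.
\]
Since $\alpha<1/4$, this bounds $d_{j+1}/d_j$ in terms of $P$ and $\alpha$ alone. Multiplying the four bounds gives $c_2$. \qed

\subsection{Proof of Theorem~\ref{thm:few}(iii)}
By Theorem~\ref{thm:main}, the set $X_6$ is closed in $(0,\infty)$, and each $d\in X_6$ comes from a measurable colouring $A_1,\dots,A_6$ of type $(1,1,1,1,1,d)$.

\emph{Large $d$.} By~\cite{OAI} and compactness, some finite set $P'$ cannot be partitioned into five sets missing the distance $1$. Say $P'\subset B(0,\rho')$ and $\#P'=N'$. Every translate $y+P'$ meets $A_6$. Integrating over $y\in B(x,\rho')$ gives $N'|A_6\cap B(x,2\rho')|\ge\pi\rho'^2$ for every $x$. So in Lemma~\ref{lem:scales}(ii), with $A=A_6$, $s=2\rho'$ and $\eta=1/(4N')$, the left-hand side equals $1$. This bounds $d$ from above.

\emph{Small $d$.} Suppose that a sequence in $X_6$ tends to $0$. Along a subsequence, the indicators of the six classes converge weak-$*$ to functions $h_1,\dots,h_6$ with sum $1$. By Lemma~\ref{lem:scales}(i), the average of $h_6$ over every disc is at most $\alpha$. Hence $h_6\le\alpha$ and $h_1+\dots+h_5>0$ almost everywhere. By Lemma~\ref{lem:limit}, the functions $h_1,\dots,h_5$ form a weak colouring of type $(1,1,1,1,1)$. By Lemma~\ref{lem:weak} this type lies in $\T_5$, contrary to~\cite{OAI}. \qed

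\medskip
Corollary~\ref{cor:poly} follows from Theorem~\ref{thm:main}, Theorem~\ref{thm:few}(i) and Stechkin's six-colouring~\cite{Raiskii}.

\section*{Acknowledgements}
Three recent results are used without proof: Theorem~\ref{thm:DV} of D\'ucz and Varga, and Theorem~\ref{thm:OAI} and the five-colour theorem of~\cite{OAI}. The idea of projecting an invariant random colouring onto its continuous part is due to~\cite{OAI}.

\end{document}
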